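\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asu}{Assumption}
\numberwithin{equation}{section}
\newcommand{\pp}{\partial_2}
\newcommand{\pn}{\partial_1}

\begin{document}

\title{The sharp Mach number for global smooth expanding waves of the compressible Euler equations with radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chen, El-Katri, Hu and Shen proved that rarefactive radial outflows of an isentropic gas stay smooth if $1<\gamma<3$ and the Mach number is at least $2/(\gamma-1)$. We prove this for every $\gamma>1$ and all supersonic rarefactive data with Mach number at least $\sqrt{2/(\gamma-1)}$. For $1<\gamma<3$ we show that this number cannot be lowered. Above it, for $1<\gamma\le3$, all non-stationary compressive data form a singularity, however weak the compression is. We also obtain a density lower bound of optimal order, and a second class of large global solutions that allows compression in one family and subsonic states.
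\end{abstract}

2020\textit{\ Mathematics Subject Classification:} 76N15, 35L65, 35L67.

\section{Introduction}

We study the isentropic Euler equations with cylindrical ($m=1$) or spherical ($m=2$) symmetry \cite{CF},
\begin{equation}\label{euler}
(r^m\rho)_t+(r^m\rho u)_r=0,\qquad (r^m\rho u)_t+(r^m\rho u^2)_r+r^mp_r=0,\qquad p=K\rho^\gamma,
\end{equation}
for the density $\rho$ and the radial velocity $u$, where $K>0$ and $\gamma>1$. Throughout, \emph{smooth} means $C^1$ with $\rho>0$. We ask which large outflows remain smooth for all time.

In one space dimension the answer is known. By the work of Lax \cite{Lax} and of Chen, Pan and Zhu \cite{CPZ}, a solution is global exactly when both Riemann invariants are initially nondecreasing. The optimal density lower bound is due to G. Chen \cite{G9}. In several dimensions, singularities were found by Sideris \cite{S85} and described by Christodoulou and Miao \cite{CM}; see \cite{ASY,KWYY} for recent results near a constant state. Global expanding solutions are known for small density \cite{Grassin}, for affine motions and their perturbations \cite{S17,HJ,SS}, and for certain axisymmetric and nozzle flows \cite{LZ,LCHL,CHLT}.

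The work closest to ours is that of Chen, El-Katri, Hu and Shen \cite{CEHS}, which builds on \cite{CCW}. To describe it, set
\[
\kappa=\frac{\gamma-1}{2},\quad h=\sqrt{K\gamma}\,\rho^{\kappa},\quad M=\frac uh,\quad c_1=u-h,\quad c_2=u+h,\quad w=u+\frac h\kappa,\quad z=u-\frac h\kappa .
\]
A subscript $0$ on these quantities denotes initial values. The rarefaction/compression (R/C) characters introduced in \cite{CEHS} are
\begin{equation}\label{RC}
\alpha=w_r+\frac{muh}{rc_2},\qquad \beta=z_r-\frac{muh}{rc_1}.
\end{equation}
It is assumed there that
\begin{equation}\label{old}
1<\gamma<3,\qquad M_0\ge\frac2{\gamma-1},\qquad \sup u_0<\infty .
\end{equation}
Under \eqref{old}, bounded nonnegative $\alpha_0,\beta_0$ give a global smooth solution, whose density is bounded below by an exponentially decaying function of time. A sufficiently negative value of $\alpha_0$ or $\beta_0$ gives a singularity.

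These variables have since been applied to inward waves \cite{CEHS2} and to non-isentropic flow \cite{CEH}, the latter for $1<\gamma<3$ and $M_0>2/(\gamma-1)$. El-Katri \cite{E} proved under \eqref{old} that the first derivatives of the rarefactive solutions with a vacuum at the origin decay like $1/t$, and studied their stability. For $\gamma=3$, Abreu, Chen, El-Katri and Lima \cite{ACEL} proved that a common sign of $\alpha$ and $\beta$ is preserved in supersonic outflow, and that compressive data blow up when the compression exceeds a threshold.

In this paper we determine the Mach number above which rarefaction guarantees global smoothness.

\begin{definition}
Let $M_*=\sqrt{2/(\gamma-1)}$. A state is \emph{admissible} if $M>1$ and $M\ge M_*$. Following \cite{CEHS}, a flow with $M>1$ is \emph{rarefactive} if $\alpha,\beta\ge0$ and \emph{compressive} if $\alpha,\beta\le0$.
\end{definition}

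Our existence results concern smooth data on $[r_0,\infty)$, $r_0>0$, that satisfy one of the following assumptions. Neither requires any upper bound on the data.

\begin{asu}\label{A1}
The initial data are admissible and rarefactive.
\end{asu}

\begin{asu}\label{A2}
The initial data satisfy $z_0'\ge0$, $\ rw_0'\ge w_0-z_0$, and
\[
M_0\ge M^\sharp:=\max\Big\{\frac1\kappa+\frac{2(1-3\kappa)}{m\kappa^2},\ \frac{2+m\kappa}{2\kappa(1+m\kappa)}\Big\}.
\]
\end{asu}

We prove the following.
\begin{itemize}
\item[1.] For every $\gamma>1$, Assumption \ref{A1} gives a global smooth solution (Theorem \ref{T1}). For $\gamma=1.4$ the required Mach number drops from $5$ to $\sqrt5$. For $\gamma\ge3$ all supersonic rarefactive data are covered.
\item[2.] For $1<\gamma<3$ this is false if $M_*$ is replaced by any smaller number (Theorem \ref{T5}).
\item[3.] For $1<\gamma\le3$, admissible compressive data form a singularity unless they are stationary (Theorem \ref{T4} and Corollary \ref{C2}). So for admissible data whose characters have a common sign, rarefaction is necessary and sufficient for global smoothness.
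\item[4.] Under Assumption \ref{A1} and suitable bounds on the data, $\rho\ge c\,r^{-m}(1+t)^{-1}$, and this order is optimal (Theorem \ref{T2} and Remark \ref{opt}).
\item[5.] For every $\gamma>1$, Assumption \ref{A2} also gives a global smooth solution (Theorem \ref{T3}). This yields a large class of the shock-free solutions with compression anticipated in \cite{CEHS}. For $5/3\le\gamma<3$ one can have $\beta_0<0$ everywhere.
\end{itemize}
We do not classify all data with characters of mixed sign, and we do not treat compressive data for $\gamma>3$.

The Mach number condition in \eqref{old} says that $z_0\ge0$. This condition is preserved whatever the gradient does \cite{GQC,CCW}. The Riccati system of \cite{CEHS}, however, is cooperative on the larger set of admissible states. Our main observation is that this set is invariant \emph{jointly} with the signs of $\alpha$ and $\beta$. In rarefactive flow the Mach number is controlled along $2$-characteristics, and in compressive flow along $1$-characteristics. Weak compression blows up because the geometric damping of $\alpha$ is never faster than $r^{-m/2}$. Below $M_*$ the coupling changes sign, so a rarefaction of one family creates a weak compression of the other. This gives the sharpness.

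Sections \ref{S2} and \ref{S3} contain the identities we need, and Section \ref{S4} the invariant domains. Global existence is proved in Section \ref{S5}. Singularity formation and sharpness are proved in Section \ref{S6}.

\section{The R/C characters and the Mach number}\label{S2}

Put $a=(1+\kappa)/2$ and $b=(1-\kappa)/2$. Then $a+b=1$, $a>|b|$, $c_2=aw+bz$ and $c_1=bw+az$. With $\partial_i=\partial_t+c_i\partial_r$, system \eqref{euler} for smooth solutions reads
\begin{equation}\label{wz}
\pp w=-F,\qquad \pn z=F,\qquad F=\frac{muh}{r}=\frac{m\kappa}{4r}(w^2-z^2).
\end{equation}
Hence, where $M>1$,
\begin{equation}\label{time}
w_t=-c_2\alpha,\qquad z_t=-c_1\beta .
\end{equation}
Where $u>0$, the function $w$ decreases along $2$-characteristics and controls the state:
\begin{equation}\label{sup}
\pp w<0,\qquad u,\ h/\kappa,\ |z|\le w,\qquad |c_i|\le\max\{1,\kappa\}\,w .
\end{equation}

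\begin{lemma}
Every smooth solution satisfies
\begin{gather}
\pp u=hz_r,\qquad \pp\ln h=-\kappa\Big(z_r+\frac{mu}{r}\Big),\label{uh}\\
\pp M=(\kappa M+1)z_r+\frac{m\kappa Mu}{r},\qquad
\pn M=(\kappa M-1)w_r+\frac{m\kappa Mu}{r}.\label{mach}
\end{gather}
Where $M>1$, the function $v=1/(r^m\rho)$ satisfies
\begin{equation}\label{v}
\pp\ln v=\beta+\frac{mh^2}{rc_1},\qquad \pn\ln v=\alpha+\frac{mh^2}{rc_2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pp-\pn=2h\partial_r$, we have $\pp z=F+2hz_r$ and $\pn w=-F-2hw_r$. Together with \eqref{wz} this gives \eqref{uh}, as well as $\pn u=-hw_r$ and $\pn\ln h=-\kappa(w_r+mu/r)$. The quotient rule gives \eqref{mach}. Finally $\pp\ln v=z_r-mh/r$ and $\pn\ln v=w_r+mh/r$, which is \eqref{v} by \eqref{RC}.
\end{proof}

By \eqref{time}, a supersonic flow is stationary exactly when $\alpha=\beta=0$, that is, when
\begin{equation}\label{steady}
M'=\frac{mM(1+\kappa M^2)}{r(M^2-1)},\qquad h'=-\frac{m\kappa M^2h}{r(M^2-1)} .
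\end{equation}
Any state with $M>1$ prescribed at $r=R$ therefore extends to a stationary flow on $[R,\infty)$. In this flow $M$ increases to infinity, $u$ increases, and $u^2+h^2/\kappa$ and $r^m\rho u$ are constant.

\section{Riccati equations}\label{S3}

We write $F_w=m(\kappa u+h)/(2r)$ and $F_z=-m(\kappa u-h)/(2r)$ for the partial derivatives of $F$. Equations \eqref{ra}--\eqref{rb} below are those of \cite{CEHS}. We include a short derivation that uses only $C^1$ regularity.

\begin{lemma}
For a smooth solution, $w_r$ is $C^1$ along $2$-characteristics, $z_r$ is $C^1$ along $1$-characteristics, and
\begin{equation}\label{grad}
\begin{aligned}
\pp w_r&=-(aw_r+bz_r)w_r-F_ww_r-F_zz_r+F/r,\\
\pn z_r&=-(az_r+bw_r)z_r+F_ww_r+F_zz_r-F/r.
\end{aligned}
\end{equation}
Where $M>1$,
\begin{align}
\pp\alpha&=-a\alpha^2-b\alpha\beta+A_2(\beta-\alpha)-D_2\alpha,\label{ra}\\
\pn\beta&=-a\beta^2-b\alpha\beta+A_1(\alpha-\beta)-D_1\beta.\label{rb}
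\end{align}
Here, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{AD}
A_i=\frac{mc_j}{2rc_i^2}(\kappa u^2-h^2),\qquad D_i=\frac{2(1-\kappa)mu^2h^2}{rc_i^2c_j}.
\end{equation}
In particular, $A_1$ and $A_2$ have the sign of $M-M_*$.
\end{lemma}

\begin{proof}
Let $X(t;x)$ be the $2$-characteristic through $(x,t_0)$, and let $J=X_x>0$, so that $J_t=(c_2)_rJ$. Differentiating $w(X,t)=w(x,t_0)-\int_{t_0}^tF\,ds$ in $x$ gives
\[
w_rJ=w_r(x,t_0)-\int_{t_0}^t(F_ww_r+F_zz_r-F/r)J\,ds .
\]
This proves the assertions about $w_r$. Since $c_2\alpha=c_2w_r+F$, it follows that
\[
\pp(c_2\alpha)=(aw_t+bz_t)w_r+F_ww_t+F_zz_t .
\]
By \eqref{uh}, $\pp c_2=2bh\beta+F(h-\kappa u)/c_1$. Using also \eqref{time} and $w_r=\alpha-F/c_2$, we get
\[
\pp\alpha=-a\alpha^2-b\alpha\beta+\frac{c_1}{c_2}\Big(\frac{bF}{c_2}-F_z\Big)\beta-\Big(F_w-\frac{aF}{c_2}+\frac{F(h-\kappa u)}{c_1c_2}\Big)\alpha .
\]
Now
\[
\frac{bF}{c_2}-F_z=\frac{m(\kappa u^2-h^2)}{2rc_2},\qquad F_w-\frac{aF}{c_2}=\frac{m(\kappa u^2+h^2)}{2rc_2},
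\]
and \eqref{ra} follows from
\[
(\kappa u^2+h^2)c_1c_2+2uh(h-\kappa u)c_2-(\kappa u^2-h^2)c_1^2=4(1-\kappa)u^2h^2 .
\]
Exchanging $w$ and $z$ changes the signs of $h$ and $F$, and exchanges $c_1$ with $c_2$ and $\alpha$ with $\beta$. It leaves \eqref{wz} unchanged, and so gives the remaining equations.
\end{proof}

The next estimate is what allows us to treat weak compression.

\begin{lemma}\label{damp}
If $1<\gamma\le3$, then $A_2+D_2\le mc_2/(2r)$ at every admissible state.
\end{lemma}

\begin{proof}
The number $\lambda=(\kappa M^2-1)/(M^2-1)$ lies in $[0,1]$, and $1-\lambda=(1-\kappa)M^2/(M^2-1)$. By \eqref{AD} and $M>1$,
\[
\frac{r(A_2+D_2)}{mc_2}=\lambda\,\frac{(M-1)^2}{2(M+1)^2}+(1-\lambda)\,\frac{2}{(M+1)^2}\le\frac12 .\qedhere
\]
\end{proof}

For Assumption \ref{A2} we use another pair of variables, which is regular at sonic points:
\[
P=w_r-\frac{w-z}{r},\qquad Q=z_r .
\]

\begin{lemma}\label{PQ}
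For a smooth solution there are continuous functions $\ell_1,\ell_2$ such that
\[
\pp P=\ell_2P+k_2Q+s_2,\qquad \pn Q=\ell_1Q+k_1P+s_1,
\]
where
\begin{align*}
k_2&=\frac hr\Big(3-\frac1\kappa+\frac{m(\kappa M-1)}2\Big),& s_2&=\frac{h^2}{\kappa^2r^2}\big(2\kappa(1+m\kappa)M-2-m\kappa\big),\\
k_1&=\frac{m\kappa w}{2r},& s_1&=\frac{mh^2}{\kappa r^2}.
\end{align*}
These four functions are nonnegative where $M\ge M^\sharp$.
\end{lemma}

\begin{proof}
Let $G=(w-z)/r=2h/(\kappa r)$. Then $\pp G=-(2F+2hQ+c_2G)/r$. Substituting $w_r=P+G$ in \eqref{grad} gives the stated system with
\begin{align*}
\ell_2&=-a(P+2G)-bQ-F_w,& k_2&=\frac{2h}r-bG-F_z,& s_2&=-aG^2-F_wG+\frac{3F+c_2G}{r},\\
\ell_1&=-aQ-bw_r+F_z,& k_1&=F_w,& s_1&=F_wG-\frac Fr .
\end{align*}
Inserting the values of $F$, $F_w$, $F_z$ and $G$ gives the formulas. The two numbers in the definition of $M^\sharp$ are the values of $M$ at which $k_2$ and $s_2$ vanish.
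\end{proof}

\section{Invariant domains}\label{S4}

We consider the two problems of \cite{CEHS}. Let $r=X_i(t;x)$ be the $i$-characteristic from $(x,0)$.

\begin{definition}
Smooth initial data are given on $[r_0,\infty)$, with $r_0>0$.
\begin{itemize}
\item Problem 1 is to solve \eqref{euler} in $\Omega=\{t\ge0,\ r\ge X_2(t;r_0)\}$.
\item Problem 2 is to solve \eqref{euler} in $\Omega=\{t\ge0,\ r\ge\xi(t)\}$, where $\xi(0)=r_0$. Smooth boundary values are given on $r=\xi(t)$, with $\xi'=c_1$ and $dz/dt=F$. They determine $w_r$, and hence $\alpha$, on this curve through $dw/dt=-F-2hw_r$. The initial and boundary values of $w$, $z$ and $w_r$ are required to agree at $(r_0,0)$.
\end{itemize}
\end{definition}

For $R>r_0$, let $\Omega_R$ be the part of $\Omega$ with $r\le X_1(t;R)$, and let $\Omega_R^T=\Omega_R\cap\{t\le T\}$. We use the classical local theory for quasilinear hyperbolic systems \cite{LY,Li} in the following form.

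\begin{itemize}
\item[(L)] A smooth solution in $\Omega_R^T$ is unique, and it exists for small $T$. It extends until the two sides of $\Omega_R$ meet, or for all time if they never meet, unless one of $|w|$, $|z|$, $|w_r|$, $|z_r|$, $1/h$, $1/r$ becomes unbounded in finite time.
\end{itemize}

In $\Omega_R^T$, a backward $1$-characteristic ends on the base $[r_0,R]\times\{0\}$. A backward $2$-characteristic ends on the base or, in Problem 2, on the left side. By the \emph{data} of a function transported along one of the two families we mean its values at these endpoints. The following comparison argument is of the type used in \cite{G9,CEHS,E}.

\begin{lemma}\label{comp}
Consider a smooth solution on a compact set $\Omega_R^T$. Let $f$ and $g$ be continuous there, and $C^1$ along $2$- and $1$-characteristics respectively.
\begin{itemize}
\item[(i)] Suppose that $\pp f\ge\ell_2f+k_2g$ and $\pn g\ge\ell_1g+k_1f$, with bounded coefficients and $k_1,k_2\ge0$. If the data of $f$ and $g$ are nonnegative, then $f,g\ge0$.
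\item[(ii)] Let $k,N\ge0$ be constants. Suppose that $\pp f\le-kf^2$ wherever $f\ge g$, and $\pn g\le-kg^2$ wherever $g\ge f$. If the data of $f$ and $g$ are at most $N/(1+kNt)$, then so are $f$ and $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $L>\sup(\ell_i+k_i)$ for $i=1,2$, and $\varepsilon>0$. Suppose that $\min\{f,g\}$ reaches $-\varepsilon e^{Lt}$, and choose a point where this happens at the earliest time. Say $f=-\varepsilon e^{Lt}\le g$ there. This is not a data point for $f$, so the backward $2$-characteristic shows that $\pp(f+\varepsilon e^{Lt})\le0$. But the differential inequality gives $\pp(f+\varepsilon e^{Lt})\ge\varepsilon e^{Lt}(L-\ell_2-k_2)>0$. The case of $g$ is the same. Now let $\varepsilon\to0$.

(ii) The function $\mu=N/(1+kNt)+\varepsilon(1+t)$ satisfies $\mu'>-k\mu^2$. At an earliest point where, say, $f=\mu\ge g$, we would have $\pp f\ge\mu'>-kf^2$, a contradiction. Let $\varepsilon\to0$.
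\end{proof}

\begin{lemma}\label{inv}
Consider a smooth solution on a compact set $\Omega_R^T$.
\begin{itemize}
\item[(a)] Let $\gamma>1$, and let the initial data be admissible and rarefactive on $[r_0,R]$. In Problem 2, let the boundary values be admissible, with $\alpha\ge0$. Then the solution is rarefactive, and $M$ increases along $2$-characteristics.
\item[(b)] Let $1<\gamma\le3$, and let the initial data of Problem 1 be admissible and compressive on $[r_0,R]$. Then the solution is compressive. Moreover $M\ge M_*$ if $\gamma<3$, and $M\ge\min_{[r_0,R]}M_0$ if $\gamma=3$.
\item[(c)] Let $\gamma>1$, and let the initial data of Problem 1 satisfy Assumption \ref{A2}. Then $P,Q\ge0$ and $M\ge M^\sharp$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\underline M$ be the minimum of $M$ over the base and, in Problem 2, the left side of $\Omega_R^T$. Then $\underline M>1$ and $\underline M\ge M_*$. Let $T_1$ be the largest time in $[0,T]$ such that
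\[
M\ge\underline M,\qquad \alpha\ge0,\qquad \beta\ge0\qquad\text{on }\Omega_R^{T_1}.
\]
On this set $z_r=\beta+F/c_1>0$. Suppose that $T_1<T$. By compactness, the strict inequalities $M>1$ and $z_r>0$ hold on $\Omega_R^{T_1+\delta}$ for some $\delta>0$. There $\pp M>0$ by \eqref{mach}, so $M\ge\underline M$ and $A_1,A_2\ge0$. Write \eqref{ra}--\eqref{rb} as
\begin{equation}\label{lin}
\pp\alpha=\ell_2\alpha+A_2\beta,\qquad \pn\beta=\ell_1\beta+A_1\alpha,
\end{equation}
with continuous $\ell_1,\ell_2$. Lemma \ref{comp}(i) gives $\alpha,\beta\ge0$ on $\Omega_R^{T_1+\delta}$, contrary to the choice of $T_1$. Hence $T_1=T$, and $\pp M>0$ throughout.

(b) Let $\underline M>1$ be the claimed lower bound, and define $T_1$ as before with $\alpha,\beta\le0$. Now $w_r=\alpha-F/c_2<0$ on $\Omega_R^{T_1}$. If $T_1<T$, then $M>1$ and $w_r<0$ on some $\Omega_R^{T_1+\delta}$. If $\kappa=1$, then \eqref{mach} gives $\pn M>0$ on this set. If $\kappa<1$, it gives $\pn M>0$ wherever $M\le1/\kappa$, and $\underline M=\kappa^{-1/2}<1/\kappa$. In both cases $M$ cannot fall below $\underline M$ along a $1$-characteristic. So $A_1,A_2\ge0$ on $\Omega_R^{T_1+\delta}$, and Lemma \ref{comp}(i) applied to $(-\alpha,-\beta)$ gives a contradiction.

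(c) Define $T_1$ by the conditions $P,Q\ge0$ and $M\ge M^\sharp$. By \eqref{mach} they imply $M>0$ and $\pp M>0$. If $T_1<T$, these strict inequalities persist on some $\Omega_R^{T_1+\delta}$, so $M\ge M^\sharp$ there. Lemmas \ref{PQ} and \ref{comp}(i) then give $P,Q\ge0$ there, again a contradiction.
\end{proof}

\section{Global existence}\label{S5}

\subsection{Rarefactive data}

\begin{theorem}\label{T1}
Let $\gamma>1$ and let Assumption \ref{A1} hold. In Problem 2, assume also that the boundary values are admissible, with $\alpha\ge0$. Then Problems 1 and 2 each have a unique smooth solution on all of $\Omega$, and it is admissible and rarefactive. If $\gamma\le3$, then $\max\{\alpha,\beta\}$ does not exceed the supremum of the data of $\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
Fix $R$ and $T$, and consider a smooth solution on $\Omega_R^{T'}$ with $T'\le T$. The bounds below do not depend on $T'$. By Lemma \ref{inv}(a), the solution is admissible and rarefactive, and $M\ge\underline M>1$. Hence $r\ge r_0$ and $u/c_1\le\underline M/(\underline M-1)$. By \eqref{sup}, the functions $w,z,u,h$ are bounded. It follows that $F/c_i$ and $D_i$ are bounded.

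If $\alpha\ge\beta\ge0$, then $a\alpha+b\beta\ge\min\{a,1\}\alpha\ge\alpha/2$. Since $A_i\ge0$, equations \eqref{ra}--\eqref{rb} give
\begin{equation}\label{top}
\pp\alpha\le-\tfrac12\alpha^2-D_2\alpha\ \text{ where }\alpha\ge\beta,\qquad
\pn\beta\le-\tfrac12\beta^2-D_1\beta\ \text{ where }\beta\ge\alpha .
\end{equation}
Choose $L\ge0$ with $D_1,D_2\ge-L$. If $\gamma\le3$ we may take $L=0$. Lemma \ref{comp}(ii) with $k=0$ bounds $e^{-Lt}\alpha$ and $e^{-Lt}\beta$ by the maximum of their data. So $w_r$ and $z_r$ are bounded, and then $1/h$ is bounded by \eqref{uh}.

By (L), the solution exists on all of $\Omega_R$. The right side of $\Omega_R$ lies in $r\ge R$, because $c_1>0$. The left side is prescribed in Problem 2. In Problem 1 it satisfies, by \eqref{sup},
\begin{equation}\label{left}
X_2(t;r_0)\le r_0+\max\{1,\kappa\}\,w_0(r_0)\,t .
\end{equation}
Thus the sets $\Omega_R$ exhaust $\Omega$ as $R\to\infty$, and the solutions on them agree by uniqueness.
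\end{proof}

We next estimate the solution for large time. Dividing the gradient variables by the density goes back to \cite{G9,CCW,CEHS}, and under \eqref{old} the gradient decay is essentially due to \cite{E}. The new point is that the geometric terms can be absorbed by a weight that is bounded above and below.

\begin{theorem}\label{T2}
Let $\gamma>1$, let Assumption \ref{A1} hold, and let $u_0$ be bounded. Put
\[
N(R)=\max_{r_0\le r\le R}\frac{\max\{1,\alpha_0(r),\beta_0(r)\}}{r^m\rho_0(r)} .
\]
There is a constant $C$, independent of $R$, such that the solution of Problem 1 satisfies
\[
|w_r|+|z_r|\le\frac Ct\quad\text{in }\Omega\cap\{t>0\},\qquad
\rho\ge\frac{1}{CN(R)\,r^m(1+t)}\quad\text{in }\Omega_R .
\]
In particular, if $N$ is bounded, then $\rho\ge c\,r^{-m}(1+t)^{-1}$ in $\Omega$ for some $c>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the initial data.} Since $h_0<u_0$, both $w_0$ and $z_0$ are bounded. Rarefaction gives $z_0'\ge mh_0/r$, $w_0'\ge-mh_0/r$ and hence $u_0'\ge0$. It follows in turn that
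\begin{equation}\label{L1}
z_0',\quad h_0/r,\quad w_0',\quad h_0'\ \in L^1(r_0,\infty).
\end{equation}
So $h_0\to0$ and $M_0\to\infty$ as $r\to\infty$, and $\inf M_0>1$. Both $u$ and $M$ increase along $2$-characteristics. Therefore $u\ge u_0(r_0)$ in $\Omega$, and $u/c_1$ and $1/c_1$ are bounded in $\Omega$.

\emph{Step 2: the weight.} By \eqref{v}, $r^{m\kappa}h$ decreases along $2$-characteristics, which move outward. Hence
\[
h(r,t)\le H(r):=r^{-m\kappa}\Big(r_0^{m\kappa}h_0(r_0)+\int_{r_0}^r\big|(s^{m\kappa}h_0)'\big|\,ds\Big).
\]
By Fubini's theorem and \eqref{L1},
\[
\int_{r_0}^\infty\frac{H(r)}r\,dr\le\frac1{m\kappa}\Big(h_0(r_0)+\int_{r_0}^\infty\Big(|h_0'|+\frac{m\kappa h_0}{s}\Big)ds\Big)<\infty .
\]
By Step 1 and $h<u$, there is a constant $C_1$ such that
\[
E:=|D_1|+|D_2|+\frac{mh^2}{rc_1}\le C_1c_1\frac{H(r)}{r}\qquad\text{in }\Omega .
\]
Let $\omega(r)=\exp\big(-C_1\int_{r_0}^rH(s)s^{-1}ds\big)$. Then $0<\omega(\infty)\le\omega\le1$, and $\partial_i\ln\omega\le-E$ for $i=1,2$.

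\emph{Step 3: the gradient.} By \eqref{top}, the pair $(\omega\alpha,\omega\beta)$ satisfies the hypothesis of Lemma \ref{comp}(ii) with $k=1/2$. So $\omega\alpha,\omega\beta\le2/t$. Also $F/c_i\le C/r$, and $r\ge u_0(r_0)t$ in $\Omega$. This proves the first estimate.

\emph{Step 4: the density.} By \eqref{v}, \eqref{ra}, \eqref{rb} and $1-b=a$,
\begin{align*}
\pp(v\alpha)&=v(a\alpha+A_2)(\beta-\alpha)+\Big(\frac{mh^2}{rc_1}-D_2\Big)v\alpha,\\
\pn(v\beta)&=v(a\beta+A_1)(\alpha-\beta)+\Big(\frac{mh^2}{rc_2}-D_1\Big)v\beta .
\end{align*}
So Lemma \ref{comp}(ii) applies to $(\omega v\alpha,\omega v\beta)$ with $k=0$, and $\omega v\beta\le N(R)$ in $\Omega_R$. By \eqref{v} again, $\pp(\omega v)\le\omega v\beta\le N(R)$. Integration gives $\omega v\le N(R)(1+t)$.
\end{proof}

\begin{remark}
Step 1 shows that rarefactive data with bounded velocity have $\rho_0\to0$ at infinity. For this reason we never assume that $\rho_0$ has a positive infimum. The corresponding hypothesis in \cite[Theorem 5.1]{CEHS} has to be read on bounded intervals.
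\end{remark}

\subsection{Data with compression or subsonic states}

\begin{theorem}\label{T3}
Let $\gamma>1$ and let Assumption \ref{A2} hold. Then Problem 1 has a unique smooth solution on all of $\Omega$. It satisfies $z_r\ge0$, $rw_r\ge w-z$ and $M\ge M^\sharp$.
\end{theorem}

\begin{proof}
By Lemma \ref{inv}(c), the three inequalities hold in $\Omega_R$ as long as the solution is smooth. In particular $u>0$, $c_2>0$, $r\ge r_0$ and $w_r,z_r\ge0$. By \eqref{sup}, $w$ and $z$ are bounded in $\Omega_R$.

Since $a>|b|$, the quadratic term in the first equation of \eqref{grad} is nonpositive where $w_r\ge z_r$. The one in the second equation is nonpositive where $z_r\ge w_r$. So for large $L$, Lemma \ref{comp}(ii) applies with $k=0$ to $e^{-Lt}(1+w_r)$ and $e^{-Lt}(1+z_r)$. Thus $w_r$ and $z_r$ are bounded on bounded time intervals, and so is $1/h$ by \eqref{uh}. By (L), the solution exists on all of $\Omega_R$.

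It remains to control the right side of $\Omega_R$, which may now move inward. The functions $w_0,z_0,u_0$ are nondecreasing. Since $\pp u\ge0$, $\pp w\le0$ and $c_2>0$, we have $u\ge\underline u:=u_0(r_0)>0$ and $z(r,t)\le w(r,t)\le w_0(r)$. Therefore
\[
\pn(z+m\underline u\ln r)=\frac mr(uh+\underline u\,c_1)\ge\frac{m\underline u\,u}{r}>0 .
\]
At every point $(r,t)$ of the right side this gives
\[
w_0(r)+m\underline u\ln r\ge z_0(r_0)+m\underline u\ln R .
\]
So the right side tends to infinity with $R$, uniformly in $t$. As \eqref{left} still holds, the sets $\Omega_R$ exhaust $\Omega$.
\end{proof}

\begin{remark}
Here are two families of data that satisfy Assumption \ref{A2}.

(i) Let $\gamma\ge5/3$, so that $M^\sharp\le1/\kappa$. Take any $h_0>0$ with $h_0/r$ nondecreasing, and put $u_0=\zeta+h_0/\kappa$ with a constant $\zeta\ge0$. If $\gamma<3$, these data are admissible and $\beta_0<-mh_0/r$ at every point. If $\gamma>3$ and $\zeta=0$, they are subsonic at every point.

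(ii) Let $\gamma>1$. Take $z_0$ bounded, nondecreasing and not eventually constant, and put $w_0(r)=r\int_r^\infty z_0(s)s^{-2}ds$. Then $rw_0'=w_0-z_0>0$. Adding a constant to $z_0$ adds the same constant to $u_0$ and does not change the bounded function $h_0$. So we can arrange that $M_0>\max\{M^\sharp,1/\kappa,1\}$. For $\gamma<3$ these data satisfy \eqref{old}, and $\beta_0<0$ wherever $z_0'=0$.

Special shock-free flows with $z_0'=0$ were known before, such as the self-similar flows of \cite{ZZ}.
\end{remark}

\subsection{Solutions on the entire half line}

As in \cite{CEHS}, the origin can be a vacuum point or can be surrounded by an affine flow \cite{S17}. Let $d=m+1$ and $h_c>3\sqrt\kappa$. Let $\phi$ solve $\phi''=\phi^{-1-2\kappa d}$ with $\phi(0)=1$ and $\phi'(0)=V>0$. With $y=r/\phi(t)$, the functions
\begin{equation}\label{affine}
u=\phi'y,\qquad h=\phi^{-\kappa d}\sqrt{h_c^2-\kappa y^2},\qquad 0\le y\le3,
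\end{equation}
solve \eqref{euler}, and $\phi'\ge V$.

For $1\le y\le3$ we have $M\ge V/h_c$. In the same range, $\phi\alpha$ and $\phi\beta$ equal $\phi'+O(1)$ as $V\to\infty$, uniformly in $t$. Along a characteristic, $|dy/dt|=h/\phi\le h_c(1+Vt)^{-1-\kappa d}$. We fix $V$ so large that \eqref{affine} is admissible and rarefactive for $1\le y\le3$, and that $y$ varies by less than $1$ along every characteristic.

\begin{corollary}
Let $\gamma>1$.
\begin{itemize}
\item[(a)] Let smooth data on $(0,\infty)$ satisfy Assumption \ref{A1} or Assumption \ref{A2}, with $\rho_0,u_0\to0$ as $r\to0$. Then there is a smooth solution for all $r>0$, $t\ge0$. It extends continuously to $r=0$ by $\rho=u=0$.
\item[(b)] Let smooth data on $[0,\infty)$ agree with \eqref{affine} on $[0,2]$ and satisfy Assumption \ref{A1} on $[2,\infty)$. Then there is a smooth solution for all $r\ge0$, $t\ge0$.
\end{itemize}
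\end{corollary}

\begin{proof}
(a) By \eqref{left}, the domains of Problem 1 exhaust the quadrant as $r_0\to0$. Continuity at $r=0$ follows from \eqref{sup} and $w(r,t)\le\sup_{(0,r]}w_0$.

(b) The $1$-characteristic of \eqref{affine} from $(2,0)$ stays in $1<y\le2$. So Theorem \ref{T1} solves Problem 2 to its right. The two solutions have the same $w$, $z$ and $w_r$ on this curve. They also have the same $z_r$, since by \eqref{grad} both traces solve the same ordinary differential equation with the same initial value.
\end{proof}

\begin{remark}\label{opt}
The power of $t$ in the density bound of Theorem \ref{T2} is optimal. Take the initial values of \eqref{affine} on $[1,3]$. Continue them by solving \eqref{RC} for $(w_0,z_0)$, with $\alpha_0$ and $\beta_0$ decreasing continuously to zero on a short interval and vanishing afterwards. Then Assumption \ref{A1} holds, and $u_0$ and $N$ are bounded. The particle path $r=2\phi(t)$ stays in $\Omega_3$, and on it $r^m\rho=2^m\rho_0(2)/\phi(t)\le C/(1+Vt)$.
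\end{remark}

\section{Singularity formation}\label{S6}

\subsection{Compression of any strength}

\begin{theorem}\label{T4}
Let $1<\gamma\le3$. Let the initial data be admissible and compressive on $[r_0,R]$, with $\alpha_0(r_0)<0$. Put
\[
\tau=\frac{4}{(\gamma+1)|\alpha_0(r_0)|},\qquad \nu=\frac{w_0(r_0)}{r_0},\qquad
T=\begin{cases}\tau+\nu\tau^2/4,&m=1,\\ (e^{\nu\tau}-1)/\nu,&m=2.\end{cases}
\]
If $R>r_0(1+\nu T)$, then the gradient of the solution in $\Omega_R$ becomes unbounded at a time $T^*\le T$. The functions $u$, $\rho$ and $1/\rho$ stay bounded up to that time.
\end{theorem}

\begin{proof}
As long as the solution is smooth, Lemma \ref{inv}(b) shows that it is admissible and compressive, with $M\ge\underline M>1$. By \eqref{sup} and $\kappa\le1$, the left side of $\Omega_R$ lies in $r\le r_0(1+\nu t)$. The right side lies in $r\ge R$. So the two sides stay apart for $t\le T$.

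On the left side let $\sigma=-(r/r_0)^{m/2}\alpha$. We have $b\alpha\beta\ge0$ and $A_2\beta\le0$. So \eqref{ra} and Lemma \ref{damp} give
\[
\pp(-\alpha)\ge a\alpha^2-\frac{mc_2}{2r}(-\alpha),
\]
and hence
\[
\pp\sigma\ge a(r/r_0)^{-m/2}\sigma^2\ge a(1+\nu t)^{-m/2}\sigma^2 .
\]
Since $1/\sigma(0)=a\tau$, we obtain
\[
0<\frac1{\sigma(t)}\le a\Big(\tau-\int_0^t(1+\nu s)^{-m/2}ds\Big).
\]
The last expression vanishes at $t=T$. So the maximal time of existence $T^*$ is at most $T$.

For $t<T^*$, the functions $u$ and $h$ are bounded by \eqref{sup}. Moreover $z_r\le F/c_1\le C$, so \eqref{uh} bounds $h$ from below. By (L), $|w_r|+|z_r|$ is unbounded as $t\to T^*$.
\end{proof}

\begin{corollary}\label{C2}
Let $1<\gamma\le3$. Suppose that on some half line $[x,\infty)$, $x\ge r_0$, the initial data are admissible, compressive and not stationary. Then Problem 1 has no global smooth solution.

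Consequently, if admissible data on $[r_0,\infty)$ are either rarefactive or compressive, then the solution is global if and only if they are rarefactive.
\end{corollary}

\begin{proof}
Suppose that there is a global smooth solution. By Lemma \ref{inv}(b), applied on $[x,R]$ with $R\to\infty$, it is admissible and compressive in the region $r\ge X_2(t;x)$. If $\alpha<0$ at some point of this region, then Theorem \ref{T4}, started from that point, gives a contradiction. So $\alpha\equiv0$ there, and \eqref{ra} gives $A_2\beta\equiv0$.

As the data are not stationary, $\beta\ne0$ on a nonempty open subset of the region. On that subset $M\equiv M_*$. But $w_r<0$ and $\kappa M_*\le1$, so \eqref{mach} gives $\pn M>0$ there, a contradiction. The last statement now follows from Theorem \ref{T1}.
\end{proof}

\subsection{Rarefactive data below the critical Mach number}

\begin{theorem}\label{T5}
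Let $1<\gamma<3$. Let the initial data on $[r_0,\infty)$ satisfy $M_0>1$, $\alpha_0\equiv0$ and $\beta_0\ge0$. Suppose that the support of $\beta_0$ has a largest point $R>r_0$, and that $M_0(R)<M_*$. Then Problem 1 has no global smooth solution.

For every $M_1\in(1,M_*)$ there are bounded $C^\infty$ data of this kind with $M_0\ge M_1$ everywhere. Hence $M_*$ cannot be replaced by a smaller number in Theorem \ref{T1}.
\end{theorem}

\begin{proof}
Suppose that there is a global smooth solution. We will find a later time at which it satisfies the hypotheses of Corollary \ref{C2}.

\emph{Step 1: a thin strip behind the front.} Let $\Gamma$ be the curve $r=X_2(t;R)$. By uniqueness, the solution is stationary on and to the right of $\Gamma$, so $\alpha=\beta=0$ there. The speed of $\Gamma$ is at least $u_0(R)$. By \eqref{steady}, we can fix $T>0$ such that $M>M_*$ at the point $Z=(X_2(T;R),T)$. For $x<R$ put
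\[
S_x=\{0\le t\le T,\ X_2(t;x)\le r\le X_2(t;R)\},\qquad
n(x)=\max_{S_x}|\alpha|,\qquad I(x)=\int_x^R\beta_0\,dr .
\]
Both $n$ and $I$ are nonincreasing in $x$, and $I(x)>0$.

Fix $x_0\in(r_0,R)$ such that $M>1$ on $S_{x_0}$. Below we take $x\in[x_0,R)$, and $c,C$ denote positive constants independent of $x$. They may depend on the solution on the compact set $\{0\le t\le T,\ X_2(t;x_0)\le r\le X_2(T;R)\}$. This set contains both backward characteristics from each of its points, and the coefficients of \eqref{lin} are bounded on it.

Let $y(r,t)$ and $\eta(r,t)$ be the points at which the backward $1$- and $2$-characteristics from $(r,t)$ reach $t=0$. They are $C^1$ functions with $c\le y_r,\eta_r\le C$. Since $\pn y=\pp\eta=0$,
\begin{equation}\label{labels}
c\le\pp y=2hy_r\le C,\qquad \pn\eta=-2h\eta_r\le-c .
\end{equation}
In particular, a $1$-characteristic spends a time at most $C(R-x)$ in $S_x$.

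\emph{Step 2: the size of $\alpha$.} Integrate the second equation of \eqref{lin} along a $1$-characteristic. Since $\alpha=0$ to the right of $\Gamma$, we get
\[
\beta=E_1\,\beta_0(y)+O\big((R-x)n(x)\big)\quad\text{in }S_x,\qquad c\le E_1\le C .
\]
Next integrate the first equation along $X_2(\cdot\,;x)$, using $\alpha_0=0$. With $y(s)=y(X_2(s;x),s)$, this gives
\begin{equation}\label{duh}
\alpha(X_2(t;x),t)=\int_0^tE_2\,A_2\,\beta_0(y(s))\,ds+O\big((R-x)n(x)\big),\qquad c\le E_2\le C,
\end{equation}
for $0\le t\le T$. By \eqref{labels} and $y(0)=x$, the integral is at most $CI(x)$ in absolute value.

We apply this to every $2$-characteristic in $S_x$ and use the monotonicity of $n$ and $I$. The result is $n(x)\le CI(x)+C(R-x)n(x)$. So $n(x)\le CI(x)$ when $x$ is close to $R$.

\emph{Step 3: the sign of $\alpha$.} By \eqref{labels}, $y(s)\ge R$ once $s\ge C(R-x)$. So the integrand in \eqref{duh} is supported within distance $C(R-x)$ of the point $(R,0)$. Since $M_0(R)<M_*$, we have $A_2\le-c$ there when $x$ is close to $R$. For such $x$ and $T/2\le t\le T$, the change of variable $s\mapsto y(s)$ gives
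\[
\alpha(X_2(t;x),t)\le-cI(x)+C(R-x)I(x).
\]
Hence there is $x_1<R$ such that
\begin{equation}\label{neg}
\alpha(X_2(t;x),t)<0\qquad\text{for }x_1\le x<R,\quad T/2\le t\le T .
\end{equation}

\emph{Step 4: the sign of $\beta$.} Take a point of $S_{x_1}$ with $t=T$. If $x_1$ is close enough to $R$, its backward $1$-characteristic reaches $\Gamma$ within a time $C(R-x_1)<T/2$. Until then it stays in a neighborhood of $Z$ in which $M>M_*$. On this arc $A_1>0$, and $\alpha\le0$ by \eqref{neg}. Since $\beta=0$ on $\Gamma$, the second equation of \eqref{lin} gives $\beta\le0$ at the chosen point.

At time $T$ the solution is therefore admissible and compressive on $[X_2(T;x_1),\infty)$. By \eqref{neg} it is not stationary there. This contradicts Corollary \ref{C2}.

\emph{Step 5: the examples.} Take a stationary flow with $M(r_0)\in(M_1,M_*)$, and choose $R>r_0$ with $M(R)<M_*$. Let $\chi\ge0$ be a $C^\infty$ function whose support has largest point $R$. Starting from the same state at $r_0$, solve
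\[
w_0'=-\frac F{c_2},\qquad z_0'=\frac F{c_1}+\varepsilon\chi .
\]
For small $\varepsilon>0$ the solution exists on $[r_0,R]$ and satisfies $M_1<M_0<M_*$ there. Beyond $R$ it continues as a stationary flow, which is bounded and has increasing Mach number. These data have $\alpha_0=0$ and $\beta_0=\varepsilon\chi$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASY} L. Abbrescia, J. Speck and D. Yu, Two global stability theorems for small-data 3D compressible Euler solutions, arXiv:2609.08158, 2026.

\bibitem{ACEL} E. Abreu, G. Chen, F. El-Katri and E. Lima, Complex dynamics of wave-character transitions in radially symmetric isentropic Euler flows: theory and numerics, arXiv:2603.09929, 2026.

\bibitem{CCW} H. Cai, G. Chen and T.-Y. Wang, Singularity formation for radially symmetric expanding wave of compressible Euler equations, \emph{SIAM J. Math. Anal.}, {\bf 55} (2023), 2917--2947.

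\bibitem{G9} G. Chen, Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations, \emph{Indiana Univ. Math. J.}, {\bf 66} (2017), 725--740.

\bibitem{CEH} G. Chen, F. A. El-Katri and Y. Hu, Existence and singularity formation for the supersonic expanding wave of radially symmetric non-isentropic compressible Euler equations, arXiv:2603.09199, 2026.

\bibitem{CEHS} G. Chen, F. A. El-Katri, Y. Hu and Y. Shen, Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry, arXiv:2404.07830, 2024.

\bibitem{CEHS2} G. Chen, F. A. El-Katri, Y. Hu and Y. Shen, Singularity formation for the supersonic inward wave of compressible Euler equations with radial symmetry, arXiv:2511.15180, 2025.

\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, Singularity formation for the compressible Euler equations, \emph{SIAM J. Math. Anal.}, {\bf 49} (2017), 2591--2614.

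\bibitem{GQC} G.-Q. Chen, Remarks on spherically symmetric solutions of the compressible Euler equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 127} (1997), 243--259.

\bibitem{CHLT} S.-W. Chou, B.-C. Huang, Y.-G. Lu and N. Tsuge, Global existence of a classical solution for the isentropic nozzle flow, arXiv:2402.05268, 2024.

\bibitem{CM} D. Christodoulou and S. Miao, \emph{Compressible Flow and Euler's Equations}, International Press, Somerville, MA, 2014.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{E} F. El-Katri, Long-time nonlinear stability of large-amplitude radial rarefactive flows for the multidimensional compressible Euler equations, arXiv:2610.04901, 2026.

\bibitem{Grassin} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, \emph{Indiana Univ. Math. J.}, {\bf 47} (1998), 1397--1432.

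\bibitem{HJ} M. Had\v{z}i\'c and J. Jang, Expanding large global solutions of the equations of compressible fluid mechanics, \emph{Invent. Math.}, {\bf 214} (2018), 1205--1266.

\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang and P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843, 2026.

\bibitem{LZ} G. Lai and M. Zhu, Global-in-time classical solutions to two-dimensional axisymmetric Euler system with swirl, \emph{Commun. Math. Sci.}, {\bf 21} (2023), 829--857.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.}, {\bf 5} (1964), 611--613.

\bibitem{Li} T.-T. Li, \emph{Global Classical Solutions for Quasilinear Hyperbolic Systems}, Wiley, New York, 1994.

\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University, 1985.

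\bibitem{LCHL} Y.-C. Lin, J. Chu, J. M. Hong and H.-Y. Lee, Global classical solutions near vacuum to the initial-boundary value problem of isentropic supersonic flows through divergent ducts, arXiv:2205.12433, 2022.

\bibitem{SS} S. Shkoller and T. C. Sideris, Global existence of near-affine solutions to the compressible Euler equations, \emph{Arch. Ration. Mech. Anal.}, {\bf 234} (2019), 115--180.

\bibitem{S85} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, \emph{Comm. Math. Phys.}, {\bf 101} (1985), 475--485.

\bibitem{S17} T. C. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, \emph{Arch. Ration. Mech. Anal.}, {\bf 225} (2017), 141--176.

\bibitem{ZZ} T. Zhang and Y. Zheng, Axisymmetric solutions of the Euler equations for polytropic gases, \emph{Arch. Ration. Mech. Anal.}, {\bf 142} (1998), 253--279.

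\end{thebibliography}
\end{document}
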